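\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[letterpaper, margin=1.4in]{geometry}

\newcommand{\G}{\mathbf{G}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\CK}{\omega_{1}^{\mathrm{CK}}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\hd}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\sect}[1]{\bigskip\begin{center}\textbf{#1}\end{center}}
\newcommand{\qedd}{\hfill$\square$\medskip}

\begin{document}

\title{The Cantor--Bendixson rank locates every first-order G\"{o}del logic in the analytical hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every closed set $V\subseteq[0,1]$ containing $0$ and $1$ determines a first-order G\"{o}del logic $\G_V$. It is known which of these logics are recursively axiomatizable, but the complexity of the others has been determined only for special sets $V$. Theorems A, B and C below locate $\G_V$ in the analytical hierarchy for every $V$.

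\hd{Theorem A.} \textit{If $\G_V$ is not recursively axiomatizable, then either $V$ has order type $\omega+1$, a case known to be $\Pi^0_2$-complete, or $\G_V$ is $\Pi^1_1$-hard.}

\hd{Theorem B.} \textit{Every G\"{o}del logic is $\Pi^1_2$, with no parameter for $V$. So is every intersection of G\"{o}del logics.}

\hd{Theorem C.} \textit{Suppose that $\G_V$ is $\Pi^1_1$-hard. Let $\rho$ be the Cantor--Bendixson rank of $V$ if $V$ is countable, and that of the point $0$ in $V$ otherwise.}

\hd{(1)} \textit{If $\rho<\CK$, then $\G_V$ is $\Pi^1_1$-complete.}

\hd{(2)} \textit{If $\CK\leq\rho<\delta^1_2$, then $\G_V$ is $\Delta^1_2$, and is neither $\Pi^1_1$ nor $\Sigma^1_1$.}

\hd{(3)} \textit{If $\rho\geq\delta^1_2$, then $\G_V$ is $\Pi^1_2$-complete.}

\medskip
We also obtain the corresponding classification for satisfiability, where only the rank of the point $0$ matters.
\end{abstract}

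\sect{1.~Introduction \& Preliminaries}

A sentence that fails in a first-order G\"{o}del logic $\G_V$ has a countable countermodel, so $\G_V$ is $\Pi^1_1$ relative to a code for the set $V$ of truth values. Since that code can be arbitrarily complicated, this gives no absolute bound. Baaz, Preining and Zach \cite{BPZ} found the sets $V$ for which $\G_V$ is recursively enumerable, which left the problem of how complex the remaining logics are. For $V_{\downarrow}=\{0\}\cup\{1/n:n\geq1\}$, H\'{a}jek \cite{Hajek} proved that the logic is not arithmetical, and Aguilera, Byd\v{z}ovsk\'{y} and Fern\'{a}ndez-Duque \cite{ABF1} proved that it is $\Pi^1_1$-complete. The closest earlier work is their sequel \cite{ABF2}. It treats the sets $V$ with no infinite ascending sequence, and relates their logics to $\Pi^1_1$ formulas over levels of the constructible hierarchy. Such a set is described by a single ordinal. Here we treat arbitrary closed sets.

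Section 2 contains the lower bounds, collected in Theorem 2.5. In Section 3 we study the definability of continuous embeddability between countable compact sets. The outcome, Theorem 3.4, removes the parameter $V$ from any $\Sigma^1_1$ property that is preserved by such embeddings. In Section 4 the two are combined to prove Theorems A, B and C. \emph{In particular, the place of a non-arithmetical G\"{o}del logic in the analytical hierarchy is decided by comparing one countable ordinal with $\CK$ and $\delta^1_2$.}

We first fix terminology and state the results that we use. We work in $\mathrm{ZFC}$. Pointclasses are lightface, and hardness and completeness refer to many-one reducibility $\leq_m$.

\hd{1.1.~Definitions.} A \textit{G\"{o}del set} is a closed $V\subseteq[0,1]$ with $0,1\in V$. The language has countably infinitely many predicate and function symbols of each arity, and no built-in equality.

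\hd{(a)} A \textit{$V$-structure} $\cA$ has a nonempty domain, interprets function symbols as usual, and interprets predicate symbols by $V$-valued functions. The value $\|\varphi\|\in V$ of a sentence with parameters is computed by reading $\bot,\wedge,\vee,\forall,\exists$ as $0,\min,\max,\inf,\sup$. The value $\|\varphi\rightarrow\psi\|$ is $1$ if $\|\varphi\|\leq\|\psi\|$, and is $\|\psi\|$ otherwise. We write $\neg\varphi$ for $\varphi\rightarrow\bot$, and $\Val(\cA)$ for the set of values of all sentences with parameters in $\cA$.

\hd{(b)} $\G_V$ is the set of sentences with value $1$ in every $V$-structure, and $\Sat_V$ is the set of sentences with value $1$ in some $V$-structure.

\hd{(c)} Let $\chi$ be a classical sentence with equality. Replace equality by a new predicate, conjoin the axioms that make it a congruence for the symbols of $\chi$, and put $\neg\neg$ before each atomic formula. The resulting sentence $\chi^{\ast}$ takes only the values $0$ and $1$. If $\|\chi^{\ast}\|=1$ in $\cA$, we get a classical model of $\chi$ by declaring the atomic statements of positive value true and keeping one representative of each congruence class. Conversely, a classical model of $\chi$ is a $V$-structure in which $\|\chi^{\ast}\|=1$.

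\hd{1.2.~Definitions.} For compact $K\subseteq[0,1]$, let $K^{(\alpha)}$ be the $\alpha$-th Cantor--Bendixson derivative. The \textit{kernel} of $K$ is $\bigcap_\alpha K^{(\alpha)}$.

\hd{(a)} The rank $|p|_K$ of a point $p\in K$ outside the kernel is the largest $\alpha$ with $p\in K^{(\alpha)}$. If $K$ is countable and nonempty, $\rk(K)$ is the largest rank of a point of $K$. Only finitely many points attain it.

\hd{(b)} We say that $0$ is a \textit{scattered limit} of a G\"{o}del set $V$ if $0$ is a limit point of $V$ that lies outside the kernel.

\hd{(c)} A G\"{o}del set $V$ is \textit{wild} in either of the following cases:
\begin{itemize}
\item $V$ is countable and has a limit point other than $1$. We then put $\rho(V)=\rk(V)$.
\item $V$ is uncountable and $0$ is a scattered limit of $V$. We then put $\rho(V)=|0|_V$.
\end{itemize}
In both cases $\rho(V)\geq1$. A G\"{o}del set whose only limit point is $1$ has order type $\omega+1$, so the next theorem covers all sets that are not wild.

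\hd{1.3.~Theorem.} \textbf{(a)} (Baaz, Preining, Zach \cite{BPZ}) \textit{$\G_V$ is recursively enumerable iff $V$ is finite, or $V$ is uncountable and $0$ is isolated, or $0$ is in the kernel of $V$. Each of the last two cases yields a single logic.}

\hd{(b)} (H\'{a}jek \cite{Hajek}) \textit{If $V$ has order type $\omega+1$, then $\G_V$ is $\Pi^0_2$-complete.}

\medskip
The logics in (a) are $\Sigma^0_1$-complete, because $\chi$ is classically unsatisfiable iff $\neg\chi^{\ast}\in\G_V$.

An \textit{embedding} will always mean a strictly increasing continuous map. Let $\cK$ be the collection of countable G\"{o}del sets. For $K,L\in\cK$, write $K\sqsubseteq L$ if there is an embedding of $K$ into $L$ that fixes $0$ and $1$. A sequence in a quasi-order is \textit{bad} if no term is below a later term. A \textit{well-quasi-order} has no infinite bad sequence. Each of its subsets $Y$ then has a finite \textit{basis}, that is, a finite $Y_0\subseteq Y$ such that every member of $Y$ is above a member of $Y_0$.

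\hd{1.4.~Theorem.} (Beckmann, Goldstern, Preining \cite{BGP}; see also \cite{EMS}) \textit{The countable compact subsets of $[0,1]$, with points labelled from a fixed finite set, are well-quasi-ordered by label-preserving embeddability.}

\medskip
Giving $0$ and $1$ labels of their own, we see that $(\cK,\sqsubseteq)$ is a well-quasi-order.

We identify a compact subset of $[0,1]$ with any \textit{code} for it, namely a set of rational open intervals whose removal from $[0,1]$ leaves that set. Then $\cK$ is $\Pi^1_1$, since a compact set is countable iff it has no nonempty perfect subset. The relation $\sqsubseteq$ is the restriction to $\cK$ of a $\Sigma^1_1$ relation, since the graph of an embedding is compact. We write $\omega_1^x$ for the least ordinal that is not computable in $x$, and $\delta^1_2$ for the least ordinal that is not the type of a $\Delta^1_2$ well-order of a subset of $\omega$.

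\hd{1.5.~Facts.} For (a)--(d) see \cite[Chapter 4]{Mos}.

\hd{(a)} There are linear orders $<_{e,x}$ of subsets of $\omega$, computable in $x$ uniformly in $e$, such that every $\Pi^1_1$ relation $P(n,x)$ has the form ``$<_{g(n),x}$ is a well-order'' with $g$ computable.

\hd{(b)} Every member of a countable $\Sigma^1_1(x)$ set is $\Delta^1_1(x)$.

\hd{(c)} If $P$ is $\Pi^1_1$, so is the relation $\exists u\in\Delta^1_1(x)\ P(u,x,y)$.

\hd{(d)} Every nonempty $\Sigma^1_2$ set has a $\Delta^1_2$ member. A set that is $\Sigma^1_2$ in a $\Delta^1_2$ parameter is $\Sigma^1_2$.

\hd{(e)} (Harrington's effective form of Silver's theorem; see the proof in \cite[\S30]{Miller}.) For a $\Pi^1_1(x)$ equivalence relation on $2^\omega$, either there is a nonempty perfect set of pairwise inequivalent points, or every point belongs to a $\Delta^1_1(x)$ subset of its equivalence class.

\hd{(f)} (Galvin; see \cite[19.7]{Kechris}.) Every partition of the unordered pairs from a Cantor set into finitely many Borel pieces has a homogeneous Cantor subset.

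\medskip
The following lemma on changing truth values is standard; compare \cite{BPZ}.

\hd{1.6.~Lemma.} \textit{Let $\cA$ be a $V$-structure.}

\hd{(a)} \textit{$\cA$ has a countable substructure in which all sentences keep their values.}

\hd{(b)} \textit{Let $h:\Val(\cA)\rightarrow[0,1]$ be continuous and nondecreasing, with $h(0)=0$ and $h(1)=1$. Suppose that $h(p)<h(q)$ whenever $p<q$ and $h(p)<1$. If $h$ is applied to the values of the predicates, then the value of each sentence $\varphi$ becomes $h(\|\varphi\|)$.}

\hd{(c)} \textit{$\varphi\in\Sat_V$ iff $\neg\varphi\notin\G_V$.}

\hd{Proof.} For (a), close a point under the functions and under countably many witnesses approaching each infimum and supremum.

Part (b) is an induction on sentences with parameters. Monotonicity and continuity take care of $\wedge,\vee,\forall,\exists$. Consider an implication whose antecedent and consequent have values $q$ and $p$. If $q\leq p$, its old and new values are both $1$. If $p<q$, its old value is $p$. Its new value is $h(p)$, because either $h(p)<h(q)$ or $h(p)=1$.

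If $w\in(0,1)\setminus\Val(\cA)$, then (b) applies to the map that fixes the values below $w$ and sends the others to $1$. We call this \textit{truncation at $w$}. Note that it makes $1$ an isolated value. For (c), if $\neg\varphi\notin\G_V$ then $\|\varphi\|>0$ in some countable structure, and we truncate at some $w<\|\varphi\|$. The converse is immediate. \qedd

\sect{2.~The hardness of the logics of wild sets}

The lower bounds of Theorem 2.5 all come from one coding, given in Lemma 2.4. It combines two known devices. H\'{a}jek \cite{Hajek} forced a model of arithmetic to be standard by means of a strictly monotone predicate, and the non-axiomatizability proofs of \cite{BPZ} exploit the absence of dense suborders. We use the second device with an ordinal clock, in order to certify that a given linear order is well-founded. The underlying fact is:

\medskip\noindent $(\ast)$ \textit{There is no strictly monotone map from the dyadic rationals of $[0,1]$ into a countable compact set of reals.}

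\medskip\noindent Indeed, the one-sided limits of such a map at distinct irrationals would be distinct points of the set.

\hd{2.1.~Definition.} Let $B$ be a linear order, possibly empty. A \textit{splitting system along $B$} is a family $(E_b)_{b\in B}$ of nonempty binary relations on $\omega$ such that:
\begin{center}
if $c<_Bb$ and $(x,y)\in E_b$, then $(x,z),(z,y)\in E_c$ for some $z$.
\end{center}
A function $H:\omega\rightarrow[0,1]$ \textit{realizes} the system if $H(x)<H(y)$ whenever $(x,y)$ belongs to some $E_b$.

\hd{2.2.~Lemma.} \textbf{(a)} \textit{If a splitting system along $B$ is realized by a function into a countable compact set, then $B$ is a well-order.}

\hd{(b)} \textit{Let $B$ be a well-order of type $\beta$. Let $J$ be an open interval that meets $V^{(\beta)}$, with $V\cap J$ countable. Then some splitting system along $B$ is realized by a function into $V\cap J$.}

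\hd{Proof.} (a) Suppose that $b_0>_Bb_1>_B\cdots$, and choose $(x_0,x_1)\in E_{b_0}$. By repeated splitting we choose $x_r$ for all dyadic $r\in[0,1]$ so that $(x_{i/2^m},x_{(i+1)/2^m})\in E_{b_m}$ for all $m$ and all $i<2^m$. If $H$ realizes the system, then $r\mapsto H(x_r)$ contradicts $(\ast)$.

(b) Identify $B$ with $\beta$, and let $H$ map $\omega$ onto $V\cap J$. Put $(x,y)\in E_b$ iff some $p\in V^{(b)}$ satisfies $H(x)<p<H(y)$. Then $H$ realizes this family. An open interval that meets $V^{(b)}$ contains infinitely many points of $V^{(c)}$ for each $c<b$. So for $b<\beta$ there are three points of $V^{(b)}$ in $J$, and the outer two give a pair in $E_b$. Likewise, if $(x,y)\in E_b$ and $c<b$, there are three points of $V^{(c)}$ strictly between $H(x)$ and $H(y)$. The middle one is $H(z)$ for some $z$, and $(x,z),(z,y)\in E_c$. \qedd

Let $T$ be the finite theory $\mathrm{PA}^-$ of nonnegative parts of discretely ordered rings, together with $\forall x\exists y\,(x=y+y\vee x=y+y+1)$.

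\hd{2.3.~Lemma.} \textit{If a nonempty final segment of a model of $T$ admits a strictly monotone map into a countable compact set of reals, then the model is standard.}

\hd{Proof.} In a nonstandard model, every nonempty final segment has two elements at infinite distance. Their midpoint, rounded down, is at infinite distance from both. Iterating this gives a copy of the dyadic rationals of $[0,1]$ in the segment, contrary to $(\ast)$. \qedd

For the rest of this section we fix $V$, an ordinal $\rho$, and a set $S$ of sentences, in one of two ways:

\medskip\noindent $(i)$ $V$ is wild, $\rho=\rho(V)$, and $S$ is the set of sentences not in $\G_V$; or

\smallskip\noindent $(ii)$ $0$ is a scattered limit of $V$, $\rho=|0|_V$, and $S=\Sat_V$.

\hd{2.4.~Lemma.} \textit{Let $\Theta(n,B)$ be a $\Sigma^1_1$ relation, where $B$ ranges over linear orders of subsets of $\omega$. There is a computable sequence of sentences $\sigma_n$ such that:}

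\hd{(a)} \textit{If $\Theta(n,B)$ holds for some well-order $B$ of type less than $\rho$, then $\sigma_n\in S$.}

\hd{(b)} \textit{If $\sigma_n\in S$, then $\Theta(n,B)$ holds for some well-order $B$.}

\hd{Proof.} Write $\Theta(n,B)$ as $\exists X\,\theta(n,B,X)$ with $\theta$ arithmetical. Add to the language of arithmetic predicates for $B$ and $X$, and a $4$-ary predicate $E$. Let the classical sentence $\chi_n$ assert the following:
\begin{itemize}
\item $T$ and $\theta(\overline{n},B,X)$ hold, and $B$ is a linear order of its field.
\item For every $k$, the relations $E(k,b,\cdot,\cdot)$ form a splitting system along $B$, and they are empty for $b$ outside the field of $B$.
\end{itemize}
Let $F$ be a new unary predicate and $H$ a new binary predicate. We use the same letters for their interpretations. There are three cases.

\hd{Case 1.} Suppose that we are in situation $(ii)$. Fix $a\in(0,1)$ such that $V\cap[0,a]$ is countable. Write $\varphi\prec\psi$ for $(\psi\rightarrow\varphi)\rightarrow\psi$. This formula has value $1$ iff $\|\varphi\|<\|\psi\|$ or $\|\psi\|=1$. Let $\sigma_n$ be the conjunction of $\chi_n^{\ast}$ with:
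\begin{gather}
\neg\forall k\,F(k),\\
\forall k\,\forall l\,\bigl(\neg\neg(k<l)\rightarrow(F(l)\prec F(k))\bigr),\\
\forall k\,\forall x\,\bigl(H(k,x)\rightarrow F(k)\bigr),\\
\forall k\,\forall b\,\forall x\,\forall y\,\bigl(\neg\neg E(k,b,x,y)\rightarrow(H(k,x)\prec H(k,y))\bigr).
\end{gather}

For (a), let $B$ have type $\beta<\rho$, and expand the standard model by $B$ and a witness $X$. Choose points $a>F(0)>F(1)>\cdots$ of $V$ converging to $0$. The interval $(-1,F(k))$ contains the point $0\in V^{(\beta)}$. So Lemma 2.2(b) gives a splitting system $E(k,\cdot,\cdot,\cdot)$ realized by a function $H(k,\cdot)$ with values below $F(k)$. In this structure $\|\sigma_n\|=1$.

For (b), suppose that $\|\sigma_n\|=1$ in some $V$-structure. By (1) there is an element $k$ with $F(k)<a$. Form a classical model of $\chi_n$ as in 1.1(c), with $k$ among the representatives. By (2), every $l>k$ has $F(l)<F(k)<a$. By (2) again, $F$ is strictly decreasing from $k$ on. So the model is standard by Lemma 2.3, and its order $B$ satisfies $\Theta(n,B)$. By (3), $H(k,\cdot)$ takes values in $V\cap[0,a]$. By (4), it realizes the $k$-th splitting system. Hence $B$ is a well-order by Lemma 2.2(a).

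\hd{Case 2.} Suppose that we are in situation $(i)$ and $V$ is uncountable. Then $0$ is a scattered limit and $\rho=|0|_V$. By Lemma 1.6(c), the negations of the sentences of Case 1 are as required.

\hd{Case 3.} Suppose that we are in situation $(i)$ and $V$ is countable. Then $V$ contains a strictly monotone sequence $(p_k)$ with supremum less than $1$. Let $D(k,l)$ be $F(l)\rightarrow F(k)$ if this sequence increases, and $F(k)\rightarrow F(l)$ if it decreases. Let $\sigma_n$ be $\chi_n^{\ast}\rightarrow(\varphi\vee\psi)$, where
\begin{align*}
\varphi&:=\exists k\,\exists l\,\bigl(\neg\neg(k<l)\wedge D(k,l)\bigr),\\
\psi&:=\exists k\,\exists b\,\exists x\,\exists y\,\bigl(\neg\neg E(k,b,x,y)\wedge(H(k,y)\rightarrow H(k,x))\bigr).
\end{align*}

For (a), let $B$ have type $\beta<\rk(V)$. Then $V^{(\beta)}$ is infinite, so there is $c<1$ such that $J=(-1,c)$ meets $V^{(\beta)}$ and contains every $p_k$. Expand the standard model by $B$ and $X$, and put $F(k)=p_k$. For every $k$, use the system and the function that Lemma 2.2(b) provides for $J$. Then $\|\chi_n^{\ast}\|=1$, while $\|\varphi\|,\|\psi\|\leq c$. So $\|\sigma_n\|<1$.

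For (b), suppose that $\|\sigma_n\|<1$. Then $\|\chi_n^{\ast}\|=1$, so we have a classical model of $\chi_n$. Since $\|\varphi\|<1$, the function $F$ is strictly monotone on this model, which is therefore standard. Since $\|\psi\|<1$, each $H(k,\cdot)$ realizes the $k$-th splitting system in the countable compact set $V$. So $B$ is a well-order, and it satisfies $\Theta(n,B)$. \qedd

\hd{2.5.~Theorem.} \textit{In both situations $(i)$ and $(ii)$:}

\hd{(a)} \textit{$S$ is $\Sigma^1_1$-hard.}

\hd{(b)} \textit{If $\rho\geq\CK$, then $S$ is also $\Pi^1_1$-hard.}

\hd{(c)} \textit{If $\rho\geq\delta^1_2$, then $S$ is $\Sigma^1_2$-hard.}

\hd{(d)} \textit{For each $\Delta^1_2$ set $A\subseteq\omega$ there is $\beta<\delta^1_2$, independent of $V$, such that $A\leq_mS$ whenever $\rho>\beta$.}

\hd{Proof.} Given a set $A$, we choose $\Theta$ so that Lemma 2.4 yields $n\in A\Leftrightarrow\sigma_n\in S$.

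(a) If $A$ is $\Sigma^1_1$, let $\Theta(n,B)$ say that $n\in A$. The empty order has type less than $\rho$.

(b) If $A$ is $\Pi^1_1$, then $n\in A$ iff $<_{g(n),\varnothing}$ is a well-order, for some computable $g$. Let $\Theta(n,B)$ say that $B$ is this order. A computable well-order has type less than $\CK$.

(c) If $A$ is $\Sigma^1_2$, there is a computable $g$ such that $n\in A$ iff $<_{g(n),y}$ is a well-order for some $y$. Let $\Theta(n,B)$ say that $B$ equals $<_{g(n),y}$ for some $y$. If $n\in A$, then by Fact 1.5(d) there is a $\Delta^1_2$ witness $y$, and the corresponding order has type less than $\delta^1_2$.

(d) Use $g$ and $\Theta$ from (c). Consider the sequences $(y_n)$ such that, for each $n$, either $n\notin A$ or $<_{g(n),y_n}$ is a well-order. They form a nonempty $\Sigma^1_2$ set, so one of them is $\Delta^1_2$. The sum of its well-orders over $n\in A$ is a $\Delta^1_2$ well-order. Let $\beta$ be its type. \qedd

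\sect{3.~The definability of continuous embeddability}

This section does not involve logic. Its main result, Theorem 3.4, rests on Theorem 1.4 and on a $\Pi^1_1$ definition of $\sqsubseteq$. The part that concerns sets of small rank has a precedent for embeddings that need not be continuous: Montalb\'{a}n \cite{Mon} proved that a scattered linear order of computable Hausdorff rank is bi-embeddable with a computable one. The use of well-quasi-ordering to find a self-similar neighborhood, in the proof of Lemma 3.2, goes back to Laver \cite{Laver} and is also found in \cite{BGP}.

\hd{3.1.~Definitions.} Let $K,L\in\cK$. For sets of reals, $A<A'$ means that every point of $A$ is below every point of $A'$.

\hd{(a)} A \textit{piece} of $K$ is a nonempty set $K\cap(s,t)$, where $s$ and $t$ are rationals outside $K$. Pieces are compact and relatively open, and $K$ is itself a piece. The rationals outside $K$ are dense, since $K$ is countable and closed.

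\hd{(b)} For pieces $A$ of $K$ and $B$ of $L$, write $A\preceq B$ if there is an embedding of $A$ into $B$ that fixes each point of $A\cap\{0,1\}$. Thus $K\sqsubseteq L$ iff $K\preceq L$.

\hd{(c)} A set $I$ of such pairs $(A,B)$ is \textit{closed} if it obeys the following two rules.

\medskip\noindent (R1) Suppose that $A$ is the union of pieces $A_1<\cdots<A_m$, that $B$ contains pieces $B_1<\cdots<B_m$, and that each $(A_i,B_i)$ is in $I$. Then $(A,B)\in I$.

\medskip\noindent (R2) Let $u\in A$ and $v\in B$, with $v=u$ if $u\in\{0,1\}$. Suppose that for every piece $A'\subseteq A\setminus\{u\}$ and every rational $\varepsilon>0$ there is a piece $B'\subseteq B$ with $(A',B')\in I$, where $B'\subseteq(v-\varepsilon,v)$ if $A'$ lies below $u$, and $B'\subseteq(v,v+\varepsilon)$ if $A'$ lies above $u$. Then $(A,B)\in I$.

\hd{3.2.~Lemma.} \textit{The relation $\preceq$ is the least closed set. Consequently $\sqsubseteq$ is a $\Pi^1_1$ relation on $\cK$.}

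\hd{Proof.} Given $u\in A$, choose rationals $s_0<s_1<\cdots$ outside $K$ that converge to $u$, with $s_0<\min A$. List the nonempty sets $A\cap(s_i,s_{i+1})$ as $C_0<C_1<\cdots$, and call them the \textit{left blocks at $u$}. They are pieces, and their union is the part of $A$ below $u$. There are infinitely many exactly when $u$ is a limit of $A$ from the left. Right blocks are defined symmetrically.

\hd{Step 1.} \textit{The relation $\preceq$ is closed.} For (R1), take the union of the given embeddings. For (R2), embed the left blocks one after another, sending $C_i$ into $B\cap(v-2^{-i},v)$ and above the compact images already chosen. Treat the right blocks symmetrically, and send $u$ to $v$. The resulting map is strictly increasing and fixes $A\cap\{0,1\}$. It is continuous away from $u$ because blocks are relatively open, and at $u$ because of the bounds $2^{-i}$.

\hd{Step 2.} \textit{If $I$ is closed and $A\preceq B$, then $(A,B)\in I$.} We use lexicographic induction on $\rk(A)$ and the number of points of $A$ of that rank. A point has the same rank in $K$ as in any piece containing it. Let $f$ witness $A\preceq B$, let $u\in A$ have maximal rank, and put $v=f(u)$.

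We claim that every sufficiently small piece $A_0\subseteq A$ containing $u$ has these properties:

\medskip\noindent $(\alpha)$ $A_0\setminus\{u\}$ contains neither $0$ nor $1$, and contains no point of rank $\rk(A)$.

\smallskip\noindent $(\beta)$ For every $\eta>0$, each piece $A'\subseteq A_0$ below $u$ embeds into $A\cap(u-\eta,u)$, and each piece $A'\subseteq A_0$ above $u$ embeds into $A\cap(u,u+\eta)$.

\medskip\noindent Property $(\alpha)$ excludes only finitely many points. By symmetry it suffices to prove $(\beta)$ on the left. If there are finitely many left blocks, a small $A_0$ has no points below $u$. Otherwise, all but finitely many blocks $C_i$ embed into infinitely many blocks $C_j$, since infinitely many exceptions would contain a bad subsequence, contrary to Theorem 1.4. Say there are no exceptions with $i\geq N$. Then each finite union $C_N\cup\cdots\cup C_m$ embeds, block by block, into the part of $A$ below $u$, arbitrarily close to $u$. If $A_0$ misses $C_0,\dots,C_{N-1}$, then by compactness each piece $A'\subseteq A_0$ below $u$ is contained in such a union. This proves the claim.

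Fix such an $A_0$, and write $A=A^-\cup A_0\cup A^+$ with $A^-<A_0<A^+$, ignoring empty parts. Their images under $f$ are compact and in the same order, so they lie in pieces $B^-<B_0<B^+$ contained in $B$. The induction hypothesis gives $(A^-,B^-),(A^+,B^+)\in I$.

Now let $A'\subseteq A_0$ be a piece below $u$, and let $\varepsilon>0$. Compose an embedding from $(\beta)$, for a small $\eta$, with $f$. This embeds $A'$ into $B_0\cap(v-\varepsilon,v)$. The image is compact, so it lies in a piece $B'\subseteq B_0\cap(v-\varepsilon,v)$. By $(\alpha)$ we have $A'\preceq B'$ and $\rk(A')<\rk(A)$, so $(A',B')\in I$. Pieces above $u$ are treated in the same way. Thus $(A_0,B_0)\in I$ by (R2), and $(A,B)\in I$ by (R1).

\hd{Step 3.} \textit{Definability.} Represent pairs of pieces by quadruples of rationals, and read the rules as applying to all representations. Steps 1 and 2 are unaffected. The failure of (R1) is arithmetical in $I,K,L$. The failure of (R2) at given points $u,v$ is arithmetical in $I,K,L,u,v$. By Fact 1.5(b), all points of $K$ and $L$ are $\Delta^1_1(K,L)$. Hence $K\sqsubseteq L$ iff for every $I$:
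\begin{center}
$(K,L)\in I$, or (R1) fails, or (R2) fails at some $u,v\in\Delta^1_1(K,L)$.
\end{center}
This condition is $\Pi^1_1$ by Fact 1.5(c). \qedd

\hd{3.3.~Lemma.} \textit{Suppose that $V\in\cK$ and $\rk(V)<\omega_1^x$. Then there is a nonempty $\Delta^1_1(x)$ set $D\subseteq\cK$ such that $K\sqsubseteq V\sqsubseteq K$ for all $K\in D$.}

\hd{Proof.} Let $\alpha=\rk(V)$, and let $Y$ be the set of codes of G\"{o}del sets $K$ with $K^{(\alpha+1)}=\varnothing$. The derivative is an arithmetical operation on codes. Its iteration along a fixed $x$-computable well-order is therefore the unique solution of a condition arithmetical in $x$ and $K$. So $Y$ is $\Delta^1_1(x)$, and by Lemma 3.2 the restriction of $\sqsubseteq$ to $Y$ is $\Delta^1_1(x)$.

Call two codes equivalent if both lie outside $Y$, or if both lie in $Y$ and each is $\sqsubseteq$-below the other. This is a $\Delta^1_1(x)$ equivalence relation. By Fact 1.5(e), it suffices to show that there is no Cantor set of pairwise inequivalent codes.

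Suppose that there is one. At most one of its members is outside $Y$, so we may assume that it is contained in $Y$. Color each pair $K<_{\mathrm{lex}}L$ from it according to whether $K\sqsubseteq L$, or $L\sqsubseteq K$, or neither. Fact 1.5(f) gives a homogeneous Cantor subset. For the first color, any lexicographically decreasing sequence from this subset is bad. For the other two, any lexicographically increasing sequence is bad. A Cantor set contains infinite sequences of both kinds, so Theorem 1.4 is contradicted. \qedd

Call a relation $R(n,K)$ \textit{monotone} if $R(n,K)$ implies $R(n,L)$ whenever $K,L\in\cK$ and $K\sqsubseteq L$.

\hd{3.4.~Theorem.} \textit{Let $R$ be a monotone $\Sigma^1_1$ relation.}

\hd{(a)} \textit{For every $\mathcal{J}\subseteq\cK$, definable or not, the set $\{n:\exists V\in\mathcal{J}\ R(n,V)\}$ is $\Sigma^1_2$.}

\hd{(b)} \textit{If $V\in\cK$ and $\rk(V)<\omega_1^x$, then $\{n:R(n,V)\}$ is $\Sigma^1_1(x)$.}

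\hd{Proof.} For (b), take $D$ from Lemma 3.3. By monotonicity, $R(n,V)$ holds iff $R(n,K)$ holds for some $K\in D$.

For (a), let $\mathcal{D}$ consist of the members of $\cK$ that have a $\Delta^1_2$ code. We first show:

\medskip\noindent $(\ast\ast)$ \textit{If $K\in\cK$ and $R(n,K)$, then $R(n,K')$ for some $K'\in\mathcal{D}$ with $K'\sqsubseteq K$.}

\medskip\noindent Fix $n$. Given $K_0,\dots,K_{i-1}\in\mathcal{D}$, the set
\[
\{L\in\cK:R(n,L)\text{ and }K_j\not\sqsubseteq L\text{ for all }j<i\}
\]
is $\Sigma^1_2$. If it is nonempty, Fact 1.5(d) lets us choose $K_i\in\mathcal{D}$ from it. The sequence so chosen is bad, so the process stops. At that stage every $K\in\cK$ with $R(n,K)$ is above some $K_j$. This proves $(\ast\ast)$.

Next let $\{L_1,\dots,L_m\}$ be a finite basis, possibly empty, for
\[
\{L\in\mathcal{D}:L\not\sqsubseteq V\text{ for all }V\in\mathcal{J}\}.
\]
We claim that
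\[
\exists V\in\mathcal{J}\ R(n,V)\iff\exists K\in\cK\ \Bigl(R(n,K)\wedge\bigwedge_{i=1}^{m}L_i\not\sqsubseteq K\Bigr).
\]
From left to right, take $K=V$. From right to left, apply $(\ast\ast)$ to $K$ to get $K'\in\mathcal{D}$. No $L_i$ is below $K'$, so $K'\sqsubseteq V$ for some $V\in\mathcal{J}$. Then $R(n,V)$ by monotonicity.

The right-hand side is $\Sigma^1_2$ in finitely many $\Delta^1_2$ parameters, which do not depend on $n$. So it is $\Sigma^1_2$. \qedd

\sect{4.~The complexity of validity and of satisfiability}

Theorem 3.4 concerns countable sets, so we must first replace an uncountable wild set by countable data. For a G\"{o}del set $K$, let
\[
K^+=\{p/2:p\in K\}\cup[1/2,1].
\]
The embedding of a countable set into a perfect set, used in the next proof, also underlies the completeness theorems of \cite{BPZ}.

\hd{4.1.~Lemma.} \textit{Suppose that $0$ is a scattered limit of $V$. There is $K\in\cK$ with $\rk(K)=|0|_V$ such that:}

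\hd{(a)} \textit{$\Sat_V=\Sat_K$.}

\hd{(b)} \textit{If $V$ is uncountable, then $\G_V=\G_{K^+}$.}

\hd{Proof.} Let $\alpha=|0|_V$. The point $0$ is isolated in $V^{(\alpha)}$ but not in $V$, so there is $a\in V\cap(0,1)$ such that $(0,a]$ misses $V^{(\alpha)}$. Put $K=\{p/a:p\in V\cap[0,a]\}$. Then $K\in\cK$ and $\rk(K)=\alpha$.

(a) Take a countable $V$-structure in which $\|\varphi\|=1$. Truncate at some $w<a$, and then divide all values other than $1$ by $a$. By Lemma 1.6(b), this gives a $K$-structure in which $\|\varphi\|=1$. For the converse, truncate at any permissible $w$ and multiply the values other than $1$ by $a$.

(b) We first note that any countable $X\subseteq[0,1]$ embeds into any nonempty perfect $P\subseteq[0,1]$. Let $\mu$ be an atomless probability measure on $P$. The map $m(p)=\mu([0,p])$ is a continuous nondecreasing surjection from $P$ onto $[0,1]$, and only countably many points have more than one preimage. So we can choose $s\in[0,1/2]$ such that $s+q/2$ has a unique preimage $e(q)$ for each $q\in X$. The map $e$ is strictly increasing. If $q_i\rightarrow q$ in $X$, then $m$ sends every cluster point of the $e(q_i)$ to $s+q/2$. As $P$ is compact, $e(q_i)\rightarrow e(q)$. So $e$ is an embedding.

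Now let $(U,W)$ be $(V,K^+)$ or $(K^+,V)$, and let $(u,u')$ be $(a,1/2)$ or $(1/2,a)$ respectively. Multiplication by $u'/u$ maps $U\cap[0,u]$ onto $W\cap[0,u']$. The set $W\cap(u',1)$ is uncountable, so it contains a nonempty perfect set $P$.

Suppose that $\|\varphi\|<1$ in a countable $U$-structure $\cA$. After truncating above $\|\varphi\|$, we may assume that $1$ is isolated in $\Val(\cA)$. Choose $t\in(0,u)\setminus\Val(\cA)$ and an embedding $e$ of $\Val(\cA)$ into $P$. Define $h$ on $\Val(\cA)$ by
\[
h(p)=\begin{cases}
pu'/u & \text{if }p<t,\\
e(p) & \text{if }t<p<1,\\
1 & \text{if }p=1.
\end{cases}
\]
The three cases define relatively open subsets of $\Val(\cA)$, so $h$ is an embedding into $W$ that fixes $0$ and $1$. By Lemma 1.6(b), $\varphi\notin\G_W$. Thus $\G_W\subseteq\G_U$ for both choices of $(U,W)$. \qedd

Part (a) of the next theorem is Theorem B.

\hd{4.2.~Theorem.} \textbf{(a)} \textit{For every nonempty collection $\mathcal{V}$ of G\"{o}del sets, $\bigcap_{V\in\mathcal{V}}\G_V$ is $\Pi^1_2$.}

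\hd{(b)} \textit{If $V$ is wild and $\rho(V)<\omega_1^x$, then $\G_V$ is $\Pi^1_1(x)$.}

\hd{(c)} \textit{If $0$ is a scattered limit of $V$ and $|0|_V<\omega_1^x$, then $\Sat_V$ is $\Sigma^1_1(x)$.}

\hd{Proof.} Consider the following relations between a sentence $\varphi$ and a G\"{o}del set $K$:
\[
R_1:\ \varphi\notin\G_K,\qquad R_2:\ \varphi\notin\G_{K^+},\qquad R_3:\ \varphi\in\Sat_K.
\]
By Lemma 1.6(a), each asserts the existence of a countable structure together with an assignment of values that obeys the clauses of 1.1(a). So each is $\Sigma^1_1$. Each is monotone by Lemma 1.6(b). In the case of $R_2$, we rescale a witness to $K\sqsubseteq L$ and extend it by the identity on $[1/2,1]$.

Part (b) follows from Theorem 3.4(b), applied to $R_1$ if $V$ is countable, and to $R_2$ and the set $K$ of Lemma 4.1 otherwise. Part (c) follows in the same way from $R_3$.

For (a), divide $\mathcal{V}$ into its countable members, its uncountable wild members, and the rest. The intersection over the first part is $\Pi^1_2$ by Theorem 3.4(a) for $R_1$. The intersection over the second is $\Pi^1_2$ by Lemma 4.1(b) and Theorem 3.4(a) for $R_2$. By Theorem 1.3(a), the third part contributes at most two logics, both recursively enumerable. \qedd

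Together with Theorem 1.3, the following result gives Theorems A and C.

\hd{4.3.~Theorem.} \textit{Let $V$ be wild. Then $\G_V$ is $\Pi^1_1$-hard, and:}

\hd{(a)} \textit{If $\rho(V)<\CK$, then $\G_V$ is $\Pi^1_1$-complete.}

\hd{(b)} \textit{If $\CK\leq\rho(V)<\delta^1_2$, then $\G_V$ is $\Delta^1_2$, and is neither $\Pi^1_1$ nor $\Sigma^1_1$.}

\hd{(c)} \textit{If $\rho(V)\geq\delta^1_2$, then $\G_V$ is $\Pi^1_2$-complete.}

\hd{Proof.} Apply Theorem 2.5 to the complement of $\G_V$. It shows that $\G_V$ is always $\Pi^1_1$-hard, that it is also $\Sigma^1_1$-hard in case (b), and that it is $\Pi^1_2$-hard in case (c). The upper bound in (a) is Theorem 4.2(b) with $x=\varnothing$, and the one in (c) is Theorem 4.2(a). In case (b), let $x$ be a $\Delta^1_2$ well-order of type $\rho(V)$. Then $\rho(V)<\omega_1^x$, so $\G_V$ is $\Pi^1_1(x)$, and hence $\Delta^1_2$. \qedd

For example, the logic of a G\"{o}del set of order type $\omega+1$ is arithmetical, whereas for order type $\omega+2$ it is $\Pi^1_1$-complete.

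\hd{4.4.~Theorem.} \textit{If $0$ is isolated in $V$ or lies in its kernel, then $\Sat_V$ is $\Pi^0_1$-complete. Otherwise:}

\hd{(a)} \textit{If $|0|_V<\CK$, then $\Sat_V$ is $\Sigma^1_1$-complete.}

\hd{(b)} \textit{If $\CK\leq|0|_V<\delta^1_2$, then $\Sat_V$ is $\Delta^1_2$, and is neither $\Pi^1_1$ nor $\Sigma^1_1$.}

\hd{(c)} \textit{If $|0|_V\geq\delta^1_2$, then $\Sat_V$ is $\Sigma^1_2$-complete.}

\hd{Proof.} The first assertion is known. If $0$ is isolated, truncation below the least positive point of $V$ shows that $\Sat_V$ is classical satisfiability. If $0$ is in the kernel, then $\Sat_V$ is $\Pi^0_1$ by Theorem 1.3(a) and Lemma 1.6(c), and the map $\chi\mapsto\chi^{\ast}$ shows that it is $\Pi^0_1$-hard.

In the remaining cases $0$ is a scattered limit, and the lower bounds are those of Theorem 2.5 in situation $(ii)$. The upper bounds in (a) and (b) follow from Theorem 4.2(c), with $x$ chosen as in the proof of Theorem 4.3. The one in (c) follows from Theorem 4.2(a) and Lemma 1.6(c). \qedd

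The middle range does not consist of a single degree. By Theorem 2.5(d), every $\Delta^1_2$ set reduces to one of its logics. Near the bottom of the range our bounds meet. Define the iterated hyperjumps and their ordinals by
\begin{align*}
\mathcal{O}_0&=\varnothing, & \mathcal{O}_{m+1}&=\{e:\ <_{e,\mathcal{O}_m}\text{ is a well-order}\},\\
\kappa_0&=0, & \kappa_{m+1}&=\omega_1^{\mathcal{O}_m}.
\end{align*}

\hd{4.5.~Corollary.} \textit{If $V$ is wild and $\kappa_m<\rho(V)<\kappa_{m+1}$, then $\G_V$ is many-one equivalent to $\mathcal{O}_{m+1}$.}

\hd{Proof.} By Theorem 4.2(b), $\G_V$ is $\Pi^1_1(\mathcal{O}_m)$, so it reduces to $\mathcal{O}_{m+1}$. For the converse, let $\Theta(n,B)$ say that there are sets $y_0=\varnothing,y_1,\dots,y_m$ such that $<_{n,y_m}$ is ill-founded and, for all $i<m$ and all $e$:
\begin{center}
$<_{e,y_i}$ is isomorphic to a suborder of $B$ if $e\in y_{i+1}$, and is ill-founded otherwise.
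\end{center}
This relation is $\Sigma^1_1$. If it holds with $B$ a well-order, then $y_i=\mathcal{O}_i$ by induction on $i$, and so $n\notin\mathcal{O}_{m+1}$. If $n\notin\mathcal{O}_{m+1}$, then it holds with $B$ of type $\kappa_m$. By Lemma 2.4, $n\in\mathcal{O}_{m+1}$ iff $\sigma_n\in\G_V$. \qedd

\hd{4.6.~Remark.} Beckmann and Preining \cite{BP} showed that the G\"{o}del logics are exactly the intermediate predicate logics of countable linear Kripke frames with constant domains. So each of those logics is $\Pi^1_2$, and is $\Sigma^0_1$-complete, $\Pi^0_2$-complete or $\Pi^1_1$-hard. Theorem 4.2(a) also sharpens the result of \cite{BGP} that there are only countably many G\"{o}del logics, since it gives each of them a parameter-free $\Pi^1_2$ definition.

\medskip
We have not identified the many-one degrees throughout the middle range, and we leave this finer problem open.

\hd{4.7.~Question.} \textit{Which many-one degrees of $\Delta^1_2$ sets contain a G\"{o}del logic? Are the G\"{o}del logics linearly ordered by Turing reducibility?}

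\begin{thebibliography}{99}

\bibitem{ABF1} J.~P.~Aguilera, J.~Byd\v{z}ovsk\'{y} and D.~Fern\'{a}ndez-Duque, \textit{A non-hyperarithmetical G\"{o}del logic}, in: Logical Foundations of Computer Science (LFCS 2022), Lecture Notes in Computer Science 13137, Springer, 2022.

\bibitem{ABF2} J.~P.~Aguilera, J.~Byd\v{z}ovsk\'{y} and D.~Fern\'{a}ndez-Duque, \textit{Noetherian G\"{o}del logics}, Journal of Logic and Computation 32 (2022).

\bibitem{BPZ} M.~Baaz, N.~Preining and R.~Zach, \textit{First-order G\"{o}del logics}, Annals of Pure and Applied Logic 147 (2007), 23--47.

\bibitem{BGP} A.~Beckmann, M.~Goldstern and N.~Preining, \textit{Continuous Fra\"{\i}ss\'{e} conjecture}, Order 25 (2008), 281--298.

\bibitem{BP} A.~Beckmann and N.~Preining, \textit{Linear Kripke frames and G\"{o}del logics}, Journal of Symbolic Logic 72 (2007), 26--44.

\bibitem{EMS} F.~van Engelen, A.~W.~Miller and J.~Steel, \textit{Rigid Borel sets and better quasiorder theory}, in: Logic and Combinatorics, Contemporary Mathematics 65, American Mathematical Society, 1987, 199--222.

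\bibitem{Hajek} P.~H\'{a}jek, \textit{A non-arithmetical G\"{o}del logic}, Logic Journal of the IGPL 13 (2005), 435--441.

\bibitem{Kechris} A.~S.~Kechris, \textit{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{Laver} R.~Laver, \textit{On Fra\"{\i}ss\'{e}'s order type conjecture}, Annals of Mathematics 93 (1971), 89--111.

\bibitem{Miller} A.~W.~Miller, \textit{Descriptive Set Theory and Forcing}, Lecture Notes in Logic 4, Springer, 1995.

\bibitem{Mon} A.~Montalb\'{a}n, \textit{Up to equimorphism, hyperarithmetic is recursive}, Journal of Symbolic Logic 70 (2005), 360--378.

\bibitem{Mos} Y.~N.~Moschovakis, \textit{Descriptive Set Theory}, second edition, American Mathematical Society, 2009.

\end{thebibliography}

\end{document}
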